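\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Reflected $G$-BSDEs with a rough upper obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existing theory of reflected backward stochastic differential equations driven by $G$-Brownian motion requires the upper obstacle to be a semimartingale. We prove existence and uniqueness for a class of obstacles that contains every Lipschitz function of a $G$-diffusion, its running maximum and its time integral. The other data may be non-Markovian, and a lower obstacle may be added. The reflecting process has zero energy in place of finite variation, and we show that this change is unavoidable for every nonlinear $G$. We also show that solvability has a critical H\"older exponent strictly between $0$ and $1$, which tends to $1$ as the volatility uncertainty grows.
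\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 60G65

\section{Introduction}
El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{KKPPQ} introduced backward stochastic differential equations (BSDEs) whose solution is kept above an obstacle by a minimal increasing process. These equations describe American options and obstacle problems for semilinear PDEs. Cvitani\'c and Karatzas \cite{CK} treated two obstacles and Dynkin games. In the classical theory a single obstacle only has to be continuous and square integrable, and a change of sign turns an upper obstacle into a lower one.

Peng's $G$-expectation \cite{P} extends stochastic calculus to uncertain volatility and fully nonlinear PDEs. Hu, Ji, Peng and Song \cite{HJPS1,HJPS2} solved BSDEs driven by $G$-Brownian motion ($G$-BSDEs), whose solutions contain an additional decreasing $G$-martingale. Li, Peng and Soumana Hima \cite{LPS} added a lower obstacle. It can be any continuous process bounded from above, because the reflection and the $G$-martingale push in the same direction.

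For an upper obstacle they push in opposite directions. Li and Peng \cite{LP} constructed a maximal solution when the obstacle is a $G$-It\^o process. Li and Song \cite{LS} obtained existence and uniqueness for two obstacles, the upper one being a generalized $G$-It\^o process. Their work was continued by Li and Ning \cite{LN} and, for quadratic generators, by Li, Luo and Zhu \cite{LLZ}. In all these papers the upper obstacle is a semimartingale, as it is in the second order BSDEs of Matoussi, Piozin and Possama\"\i\ \cite{MPP}. A general Lipschitz function of the state, which is the usual obstacle in optimal stopping and in viscosity theory, is therefore not covered. Nutz and Zhang \cite{NZ} solved the underlying game between a stopper and a volatility controller for uniformly continuous payoffs. However, its value is a $G$-submartingale, and it is not clear that such a process satisfies any stochastic equation; see Pham and Zhang \cite{PZ}.

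In this paper we remove the semimartingale assumption. Theorem \ref{main} gives a unique solution $(Y,Z,A)$, in the usual spaces of the $G$-framework, for upper obstacles that are H\"older continuous of an order close to $1/2$ and satisfy a short memory condition. These include $h(t,X_t,\max_{s\le t}X_s,\int_0^tX_sds)$ for every Lipschitz $h$ and every $G$-diffusion $X$ with Lipschitz coefficients. They also include the obstacles of \cite{LP,LS}. The process $A$ has zero energy, so that $Y$ is a Dirichlet process in the sense of F\"ollmer \cite{F}. The Skorohod condition is expressed through local monotonicity of $A$, which requires no integration against $A$. As a consequence we obtain a Fukushima type decomposition of $G$-submartingales.

We also show that the restrictions in this theorem are real. For every nonlinear $G$, solutions with $A$ of finite variation fail to exist for some obstacles $h(t,B_t)$ in each parabolic H\"older class below $C^{1,2}$. For small H\"older exponents even $Z$ fails to exist. Hence the critical exponent for $h$ in the space variable lies strictly between $0$ and $1$. It tends to $1$ with the volatility ratio, so Lipschitz continuity is the weakest H\"older condition that works for all $G$.

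Existence is proved by penalization. For an obstacle with the regularity of Brownian paths, the $n$-th penalized solution exceeds the obstacle by about $n^{-1/2}$, so the total penalty is at most about $n^{1/2}$. The energy estimate for $Z^{2n}-Z^n$ involves the product of these two quantities and just fails to give convergence. Our main step lowers the exponent of the penalty. The equation itself bounds the expected penalty, but only under the most favourable volatility. On short time intervals we dominate the penalty by a Markovian one. Krylov's two-sided estimates for occupation times then carry a power of this bound over to all the other, possibly singular, measures.

Section 2 collects preliminaries and Section 3 contains the inequality for occupation times. In Section 4 we formulate and solve the reflected equation and give examples. The counterexamples are in Section 5.

\section{Preliminaries}
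We refer to \cite{P,HJPS1,HJPS2} for the notions recalled here. The letter $C$ denotes constants that may change from line to line and never depend on the penalization parameter or on $P$.

\subsection{$G$-expectation}
Let $\Omega_T=C_0([0,T];\R^d)$, with canonical process $B$ and filtration $(\cF_t)$. We fix a compact convex set $\Gamma$ of symmetric matrices with eigenvalues in $[\underline\sigma^2,\overline\sigma^2]$, where $\underline\sigma>0$, and put $G(\cdot)=\frac12\max_{a\in\Gamma}\mathrm{tr}[a\,\cdot]$. A \emph{$\Gamma$-martingale} is a continuous martingale starting from $0$ whose quadratic variation has a density with values in $\Gamma$. The set $\cP$ of their laws on $\Omega_T$ is weakly compact, and by \cite{DHP,DNS}
\begin{equation}\label{rep}
\hE[\zeta]=\max_{P\in\cP}E_P[\zeta],\qquad \zeta\in L_G^1(\Omega_T).
\end{equation}
For other Borel variables $\hE$ denotes the supremum over $\cP$, and $\|\zeta\|_p=\hE[|\zeta|^p]^{1/p}$. A property holds quasi-surely (q.s.) if it holds a.s.\ under every $P\in\cP$. For $P\in\cP$ and $\zeta\in L^1_G(\Omega_T)$ we have $E_P[\zeta|\cF_t]\le\hE_t[\zeta]$. Conditionally on $\cF_t$, the process $B_{t+\cdot}-B_t$ is again a $\Gamma$-martingale.

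The spaces $S_G^p$, $H_G^p$, $M_G^p$ on $[0,T]$ are the usual completions of cylinder processes for the norms
\[
\|X\|_{S^p}=\Big\|\sup_t|X_t|\Big\|_p,\qquad
\|X\|_{H^p}=\Big\|\Big(\int_0^T|X_t|^2dt\Big)^{1/2}\Big\|_p,\qquad
\Big\|\Big(\int_0^T|X_t|^pdt\Big)^{1/p}\Big\|_p .
\]
We write $w_\delta(X)=\sup_{|t-s|\le\delta}|X_t-X_s|$. If $X\in S_G^p$, then by density $\|w_\delta(X)\|_p\to0$ as $\delta\to0$, and every functional of $X$ that is Lipschitz for the supremum norm belongs to $L_G^p(\Omega_T)$. We use Song's maximal inequality in the following homogeneous form.

\begin{theorem}[\cite{S}]\label{song}
If $1\le p<p'$ and $\zeta\in L_G^{p'}(\Omega_T)$, then $\|\sup_t\hE_t[|\zeta|]\|_p\le C\|\zeta\|_{p'}$.
\end{theorem}

\subsection{$G$-BSDEs}
Throughout, $\beta>2$ is fixed. The terminal value $\xi$ and the generators $f$ and $g=(g_{ij})$ satisfy
\begin{description}
\item[(A1)] $\xi\in L_G^\beta(\Omega_T)$; $f(\cdot,y,z),g_{ij}(\cdot,y,z)\in M_G^\beta$ for all $(y,z)$; $f$ and $g$ are uniformly Lipschitz in $(y,z)$.
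\end{description}
With $a_s=d\langle B\rangle_s/ds$ we set $F_s(y,z)=f(s,y,z)+\mathrm{tr}[g(s,y,z)a_s]$, so that $F\,ds=f\,ds+g_{ij}\,d\langle B^i,B^j\rangle$. Then $F$ is Lipschitz in $(y,z)$ with some constant $\ell$, and $|F_s(0,0)|\le F^0_s$ for some $F^0\in M_G^\beta$.

\begin{theorem}[\cite{HJPS1,LPS}]\label{lower}
Assume (A1). Let $L\equiv-\infty$, or let $L\in S_G^\beta$ be bounded from above with $L_T\le\xi$. There is a triple $(Y,Z,R)$, belonging to $S_G^\alpha\times H_G^\alpha\times S_G^\alpha$ for all $2\le\alpha<\beta$, such that $Y\ge L$, $R$ is nondecreasing, $R_0=0$,
\[
Y_t=\xi+\int_t^TF_s(Y_s,Z_s)ds-\int_t^TZ_sdB_s+R_T-R_t,
\]
and $K$ is a $G$-martingale. Here $K=-R$ if $L\equiv-\infty$, and $K=-\int_0^\cdot(Y-L)dR$ otherwise.
\end{theorem}

For equations without obstacle we also use the comparison theorem and the Markov property \cite[Sections 3 and 4]{HJPS2}. The latter concerns an equation on $[t,t']$ whose data are Lipschitz functions of $s$, $y$ and a state $(\zeta,B_s)$, where $\zeta$ has components in $L_G^2(\Omega_t)$. It states that $Y_s=u(s,\zeta,B_s)$, where the continuous function $u$ is the initial value of the same equation started from a deterministic state.

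The next two lemmas reduce our comparison arguments to classical ones. In the setting of Theorem \ref{lower}, we call $P\in\cP$ \emph{$t$-optimal} if $\int_t^T1_{\{Y>L\}}dR=0$ $P$-a.s.

\begin{lemma}\label{opt}
For every $t$ and $\zeta\in L_G^1(\Omega_t)$ there is a $t$-optimal $P$ with $E_P[\zeta]=\hE[\zeta]$.
\end{lemma}
\begin{proof}
We have $\hE[\zeta+K_T-K_t]=\hE[\zeta]$ and $K_T\le K_t$. A measure attaining the left-hand side in \eqref{rep} therefore satisfies $E_P[\zeta]=\hE[\zeta]$ and $K_T=K_t$ a.s.
\end{proof}

\begin{lemma}\label{one}
Fix $P\in\cP$, $t\le t'\le T$, $k\in\R$ and $p\in(1,2]$. Let $X$ and $Q$ be continuous and adapted, with $Q$ nondecreasing, and let $E_P[\sup_s|X_s|^2+\int_t^{t'}|Z_s|^2ds]<\infty$. Suppose that
\[
dX\ge(kX-\ell|Z|)\,ds+Z\,dB-dQ\quad\text{on }\{X>0\}.
\]
This means that, a.s., the difference of the two sides is the differential of a nondecreasing process on each subinterval of $[t,t']$ where $X>0$. Then, with $C$ independent of $k$,
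\[
(X_t^+)^p\le CE_P[\Xi^p|\cF_t],\qquad \Xi=e^{-k(t'-t)}X_{t'}^++\int_t^{t'}e^{-k(s-t)}dQ_s .
\]
\end{lemma}
\begin{proof}
Let $\tau=\inf\{s\ge t:X_s\le0\}\wedge t'$. On $[t,\tau]$ the process $X$ is a semimartingale. Let $\tilde P$ be the Girsanov transform of $P$ with the bounded kernel $\ell a_s^{-1}Z_s/|Z_s|$ on $[t,t']$, where $0/0=0$. Its density has bounded conditional moments of all orders, and $\int Z\,dB-\int\ell|Z|ds$ is a $\tilde P$-martingale. It\^o's formula for $e^{-k(s-t)}X_s$ on $[t,\tau]$ gives $X_t\le E_{\tilde P}[\Xi|\cF_t]$. We conclude by H\"older's inequality.
\end{proof}

\section{An inequality for occupation times}
We rely on two estimates of Krylov.

\begin{theorem}\label{krylov}
There are $C$ and $k_0\ge1$, depending only on $d,\underline\sigma,\overline\sigma$, such that for every $\Gamma$-martingale $X$:
\begin{description}
\item[(a)] $E\int_0^2q(s,X_s)ds\le C\|q\|_{L^{d+1}(\R^{d+1})}$ for all Borel $q\ge0$;
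\item[(b)] $E\int_1^21_\Lambda(s,X_s)ds\ge C^{-1}|\Lambda|^{k_0}$ for all Borel $\Lambda\subset[1,2]\times\{|x|<1\}$.
\end{description}
\end{theorem}

Part (a) is in \cite[Chapter 2]{K80}. Part (b) is the parabolic form of an estimate of Evans \cite{E}. It is proved in analytic terms in \cite{K12}, for diffusions in \cite[Theorem 5.4]{K21}, and for It\^o processes in \cite{K26}, in the section on the time spent in space-time sets of small measure. The case $d=1$ follows by adding an independent coordinate. Together, the two parts control the largest occupation time by a power of the smallest one.

\begin{lemma}\label{occ}
There are $C$ and $\theta_0\in(0,1)$, depending only on $d,\underline\sigma,\overline\sigma$, with the following property. Let $q:[0,\delta]\times\R^d\to[0,M]$ be Borel, and suppose that $\inf_XE\int_0^\delta q(s,x+X_s)ds\le\rho$ for all $x$, where $X$ ranges over the $\Gamma$-martingales. Then, for all $x$,
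\[
\sup_XE\int_0^\delta q(s,x+X_s)ds\le CM\delta\Big(\frac{\rho}{M\delta}\Big)^{\theta_0}.
\]
\end{lemma}
\begin{proof}
By scaling we may take $M=\delta=1$. Fix $r$ with $r^2\in\{\frac12,\frac14,\dots\}$ and put
\[
q_r(s,y)=q(r^2s,ry),\qquad \varepsilon_x=\int_1^2\int_{|y-x|<1}q_r\,dy\,ds,\qquad \varepsilon=\sup_x\varepsilon_x .
\]
Let $\omega_d$ be the volume of the unit ball. In the cylinder defining $\varepsilon_x$, the set where $q_r\ge\varepsilon_x/(2\omega_d)$ has measure at least $\varepsilon_x/2$. Theorem \ref{krylov}(b) and the hypothesis give $\varepsilon^{1+k_0}\le C\rho/r^2$.

Next let $D\ge1$, and cover a ball of radius $D$ by $CD^d$ unit balls. Since $q_r\le1$, Theorem \ref{krylov}(a) and Doob's inequality yield
\[
E\int_1^2q_r(s,x+X_s)ds\le C(D^d\varepsilon)^{1/(d+1)}+CD^{-2}.
\]
For $D=(\omega_d/\varepsilon)^{1/(3d+2)}$ the right-hand side is $C\varepsilon^{2/(3d+2)}$; if $\varepsilon=0$, let $D\to\infty$. Scaling back, we get
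\[
E\int_{r^2}^{2r^2}q(s,x+X_s)ds\le Cr^2(\rho/r^2)^{\theta_0},\qquad \theta_0=\frac{2}{(3d+2)(1+k_0)},
\]
for every $x$ and every $\Gamma$-martingale $X$. It remains to sum over $r$.
\end{proof}

\section{Reflected $G$-BSDE with a rough upper obstacle}
We first describe the obstacles.

\begin{definition}\label{class}
Let $\gamma,\kappa\in(0,\frac12]$. A process $X\in S_G^\beta$ belongs to $\cR^{\gamma,\kappa}$ if, for some $C$:
\begin{description}
\item[(R1)] $\|w_\delta(X)\|_\beta\le C\delta^\gamma$ for all $\delta\in(0,T]$;
\item[(R2)] for each integer $J\ge1$, with $\delta=T/J$ and $t_i=i\delta$, there are random vectors $\zeta_i$ with components in $L_G^2(\Omega_{t_i})$ and bounded Lipschitz functions $v_i$ such that
\[
\sum_{i=0}^{J-1}\hE\Big[\int_{t_i}^{t_{i+1}}|X_s-v_i(s,\zeta_i,B_s)|ds\Big]\le C\delta^{\frac12+\kappa}.
\]
\end{description}
\end{definition}

No bound is imposed on the dimension of $\zeta_i$ or on the Lipschitz constant of $v_i$. Thus (R2) is a short memory condition: it only limits the influence on $X_s$ of the path strictly between $t_i$ and $s$. Examples are given in Proposition \ref{ex}. Our assumptions on the upper obstacle $S$ and the lower obstacle $L$ are as follows.
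\begin{description}
\item[(A2)] $S\in S_G^\beta$; either $L\equiv-\infty$ or $L\in S_G^\beta$; and $L_T\le\xi\le S_T$.
\item[(A3)] There is a process
\[
I_t=I_0+\int_0^tb^I_sds+\int_0^t\mathrm{tr}[l^I_s\,d\langle B\rangle_s]+\int_0^t\sigma^I_sdB_s-H_t,
\]
with $b^I,l^I,\sigma^I\in M_G^\beta$ and with $H\in S_G^\beta$ nondecreasing, $H_0=0$, such that $S-I\in\cR^{\gamma,\kappa}$. If $L$ is finite, we also require $L\le I\le S$.
\end{description}
The obstacles of \cite{LP,LS} correspond to $S=I$, after lowering $\beta$ if necessary.

\begin{definition}\label{sol}
A solution of the reflected $G$-BSDE is a triple $(Y,Z,A)\in S_G^2\times H_G^2\times S_G^2$, with $A_0=0$, such that:
\begin{description}
\item[(i)] $L\le Y\le S$ and $Y_t=\xi+\int_t^TF_s(Y_s,Z_s)ds-\int_t^TZ_sdB_s+A_T-A_t$;
\item[(ii)] $A$ has zero energy: $[A]_\Pi^2:=\hE[\sum_j|A_{s_{j+1}}-A_{s_j}|^2]\to0$ as the mesh of the deterministic partition $\Pi=(s_j)$ of $[0,T]$ tends to $0$;
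\item[(iii)] q.s., $A$ is nondecreasing on every interval where $Y<S$;
\item[(iv)] for each $t$ and $\zeta\in L_G^1(\Omega_t)$ there is $P\in\cP$ with $E_P[\zeta]=\hE[\zeta]$ under which, a.s., $A$ is nonincreasing on every subinterval of $[t,T]$ where $Y>L$.
\end{description}
\end{definition}

Conditions (iii) and (iv) are the two halves of the Skorohod condition. The first holds under all measures. The second holds under a suitably chosen one and takes the place of the martingale condition of \cite{LPS,LP}.

As in \cite{LP,LN}, we penalize the upper obstacle. Let $(Y^n,Z^n,R^n)$ be given by Theorem \ref{lower} for the generator $F_s(y,z)-n(y-S_s)^+$. If $L$ is finite, we first subtract the $G$-It\^o process $I+H$, which makes the lower obstacle nonpositive. Put
\[
D^n_t=n\int_0^t(Y^n_s-S_s)^+ds,\qquad A^n=R^n-D^n .
\]

\begin{theorem}\label{main}
There is $\gamma_0\in(0,\frac12)$, depending only on $d,\underline\sigma,\overline\sigma,\beta,\kappa$, such that under (A1)--(A3) with $\gamma>\gamma_0$ the reflected $G$-BSDE has a unique solution $(Y,Z,A)$. Moreover,
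\[
\|Y^n-Y\|_{S^2}\le Cn^{-\gamma},\qquad \|Z^n-Z\|_{H^2}+\|A^n-A\|_{S^2}\le Cn^{-(\gamma-\gamma_0)} .
\]
\end{theorem}

The proof consists of four lemmas. The first one does not use (A3).

\begin{lemma}\label{uniq}
Under (A1) and (A2) there is at most one solution.
\end{lemma}
\begin{proof}
Let $(Y,Z,A)$ and $(Y',Z',A')$ be solutions and put $X=Y-Y'$. Fix $t$, and take $P$ from (iv) for the first solution and $\zeta=X_t^+$. Where $X>0$ we have $Y>L$ and $Y'<S$. So, under $P$ and after time $t$,
\[
dX\ge-\ell(X+|Z-Z'|)ds+(Z-Z')dB\quad\text{on }\{X>0\}.
\]
Lemma \ref{one} gives $\hE[X_t^+]=E_P[X_t^+]=0$. By symmetry $Y=Y'$. Now $\int(Z-Z')dB$ differs from $A-A'$ by an absolutely continuous process. By (ii) its quadratic variation vanishes under every $P$. Hence $Z=Z'$, and then $A=A'$.
\end{proof}

For existence we subtract $I$ from $Y^n$, $S$ and $L$, we subtract $I_T$ from $\xi$, and we subtract $\sigma^I$ from $Z^n$. The coefficients $b^I,l^I$ are absorbed into the generators, which still satisfy (A1). The processes $R^n$ and $D^n$ do not change. Keeping the old notation, we have $S\in\cR^{\gamma,\kappa}$ and
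\begin{equation}\label{pen}
dY^n=-F_s(Y^n,Z^n)ds+Z^ndB+dD^n-dR^n+dH,\qquad Y^n_T=\xi .
\end{equation}
Also $L\le c\le S$, where $c=0$ if $L$ is finite and $c=-\infty$ otherwise. We take $n\ge\max(1,2\ell,1/T)$ and write $\Theta^n_t=\sup_{s\le t}(Y^n_s-S_s)^+$.

\begin{lemma}\label{Y}
For $2\le\alpha<\beta$ and $m\ge n$,
\[
\|Y^n\|_{S^\alpha}\le C,\qquad \|\Theta^n_T\|_\alpha+\|Y^n-Y^m\|_{S^\alpha}\le Cn^{-\gamma}.
\]
\end{lemma}
\begin{proof}
We use the following argument four times. Let $X\in S_G^2$, and fix one of the penalized equations. Suppose that, for each $t$, Lemma \ref{one} applies to $X$ on $[t,T]$ under every $t$-optimal measure, with $\Xi\le\Xi^*$ for a fixed $\Xi^*\in L_G^{\alpha'}(\Omega_T)$, $\alpha'>\alpha$. Lemma \ref{opt}, applied to $\zeta=((X_t^+)^2-C\hE_t[(\Xi^*)^2])^+$, shows that $\hE[\zeta]=0$. Theorem \ref{song} then gives $\|X^+\|_{S^\alpha}\le C\|\Xi^*\|_{\alpha'}$.

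Let $S^*_t=\sup_{s\le t}|S_s|$ and $\bar S_t=n\int_{t-1/n}^tS_{s\vee0}\,ds$. Then $\bar S\ge c$, $|\bar S-S|\le w_{1/n}(S)$ and $|\bar S'|\le nw_{1/n}(S)$. Take $X=Y^n-\bar S$. On $\{X>0\}$ we have $Y^n>L$, so $dR^n=0$ under an optimal measure. Lemma \ref{one} applies with $k=n-\ell\ge n/2$ and
\[
dQ=(F^0+\ell|\bar S|+n|\bar S-S|+|\bar S'|)ds .
\]
We can take $\Xi^*=5w_{1/n}(S)+2\ell S_T^*/n+n^{-1/2}(\int_0^T|F^0_s|^2ds)^{1/2}$. By (R1), $\|\Theta_T^n\|_\alpha\le Cn^{-\gamma}$ for every $\alpha<\beta$. This also bounds $(Y^n)^+$.

Next take $X=-Y^n-S^*$. On $\{X>0\}$ we have $dD^n=0$. Lemma \ref{one} applies with $k=-\ell$ and $dQ=(F^0+\ell S^*)ds+dS^*+dH$, and this bounds $(Y^n)^-$.

Now take $X=Y^m-Y^n$ and measures that are optimal for the $m$-th equation. On $\{X>0\}$ we have $dR^m=0$ and $dD^m\ge dD^n$. With $k=-\ell$ and $Q=0$ we get $Y^m\le Y^n$.

Finally take $X=Y^n-Y^m-\Theta^n$ and measures that are optimal for the $n$-th equation. On $\{X>0\}$ we have $Y^n>L$ and $Y^m<S$, so $dR^n=dD^m=0$. Lemma \ref{one} applies with $k=-\ell$, $dQ=\ell\Theta^nds+d\Theta^n$ and $\Xi^*=C\Theta_T^n$. This completes the proof.
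\end{proof}

Lemma \ref{Y} gives $\|D_T^n\|_\alpha\le Cn^{1-\gamma}$. The central step is to improve this exponent by an amount that does not depend on $\gamma$.

\begin{lemma}\label{mass}
There is $\theta\in(0,\frac12)$, depending only on $d,\underline\sigma,\overline\sigma,\beta,\kappa$, such that $\|D_T^n\|_2\le Cn^{1-\gamma-\theta}$.
\end{lemma}
\begin{proof}
\emph{Step 1: parameters.} Fix $\alpha\in(2,\beta)$ and $p\in(1,2]$ with $p<\alpha/2$. Choose $b\in(\frac12,1)$ so close to $1$ that $\nu_0:=(b-\frac12)\alpha/p-b>0$. Put
\[
\nu=\min\{\nu_0,\ b-\tfrac12,\ (1-b)\theta_0\},\qquad \kappa'=\min\{\tfrac\kappa2,\ \tfrac12-\tfrac1\alpha\}.
\]
We may assume that $n$ is large. Let $J=\lceil Tn^{1-\kappa'/4}\rceil$ and
\[
\delta=T/J,\quad N=n\delta,\quad \eta=n^{-\gamma},\quad \mu=N^{\nu/2},\quad M=\mu n\eta,\quad \rho=N^b\eta .
\]
Then $1\le\frac12n^{\kappa'/4}\le N\le n^{\kappa'/4}$, and
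\begin{equation}\label{par}
\max(\delta^\gamma,\delta^{1/2})\le N^{1/2}\eta,\qquad \frac{\rho}{M\delta}\le N^{b-1}\le1,\qquad N^2\delta^{\kappa'}\le N^{-1}.
\end{equation}
We use the truncated penalty $\pi(y)=\min(ny^+,M)$ and write $w=w_\delta(S)$. Let $V_s=v_i(s,\zeta_i,B_s)$ on the $i$-th interval be given by (R2). Set
\[
e_s=\min(n|S_s-V_s|,M),\qquad \varepsilon_i=\hE\Big[\int_{t_i}^{t_{i+1}}e_sds\Big].
\]

\emph{Step 2: a Markovian equation.} Fix $i$ and write $[t,t']=[t_i,t_{i+1}]$. On this interval let
\[
\tilde S_s=S_s\vee(S_t-\rho),\qquad \tilde V_s=V_s\vee(S_t-\rho)\vee c .
\]
Since $S\ge c$, we have $|\pi(y-\tilde S_s)-\pi(y-\tilde V_s)|\le e_s$ for all $y$. Let $(U,\bar Z,\bar K)$ solve the $G$-BSDE
\[
U_s=S_t+\rho-\int_s^{t'}\pi(U_r-\tilde V_r)dr-\int_s^{t'}\bar Z_rdB_r-(\bar K_{t'}-\bar K_s).
\]
By the Markov property, $U_s=u(s,S_t,\zeta_i,B_s)$ and $\pi(U_s-\tilde V_s)=q(s,S_t,\zeta_i,B_s)$, where $u$ and $q$ are continuous and $0\le q\le M$.

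Freeze $(S_t,\zeta_i)$ at a value $z=(z_0,z_1)$ with $z_0\ge c$. The generator is nonpositive and vanishes at the constant $(z_0-\rho)\vee c$. By comparison,
\begin{equation}\label{ubd}
(z_0-\rho)\vee c\le u(s,z,x)\le z_0+\rho .
\end{equation}
Taking $G$-expectations in the frozen equation gives, for every $x$,
\[
\inf_{P\in\cP}E_P\int_t^{t'}q(s,z,x+B_s-B_t)ds=z_0+\rho-u(t,z,x)\le2\rho .
\]
We apply Lemma \ref{occ} for each $z$ and condition on $\cF_t$. This yields
\begin{equation}\label{markov}
\hE\Big[\int_t^{t'}\pi(U_s-\tilde V_s)ds\Big]\le CM\delta N^{-(1-b)\theta_0}.
\end{equation}
Moreover $|U-S_t|\le\rho\le M\delta$, so $E_P|\bar K_{t'}-\bar K_t|\le3M\delta$ for every $P$. It\^o's formula for $(U-S_t)^2$ then gives
\begin{equation}\label{barZ}
\hE\Big[\int_t^{t'}|\bar Z_s|^2ds\Big]\le C(M\delta)^2 .
\end{equation}

\emph{Step 3: comparison with $Y^n$.} Let $X=Y^n-U$ and $s\in[t,t']$. Choose an $s$-optimal $P$ for the $n$-th equation with $E_P[X_s^+]=\hE[X_s^+]$. On $\{X>0\}$ we have $Y^n>c\ge L$ by \eqref{ubd}, and
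\[
n(Y^n-S)^+\ge\pi(U-\tilde S)\ge\pi(U-\tilde V)-e .
\]
The processes $H$ and $-\bar K$ are nondecreasing. Hence, under $P$ and after time $s$,
\[
dX\ge-\ell|Z^n-\bar Z|dr+(Z^n-\bar Z)dB-(e+F^0+\ell|Y^n|+\ell|\bar Z|)dr\quad\text{on }\{X>0\}.
\]
Lemma \ref{one} gives $\hE[X_s^+]\le C\|\Xi_i\|_p$, where
\[
\Xi_i=(\Theta_T^n+w-\rho)^++\int_t^{t'}(e_r+F^0_r+\ell|Y^n_r|+\ell|\bar Z_r|)dr .
\]

\emph{Step 4: summation.} On $[t,t']$ we have $S=\tilde S$ unless $w>\rho$. Since $(y-M)^+\le y^2/M$, it follows that
\[
n(Y^n-S)^+\le\pi(U-\tilde V)+nX^++e+\frac{Mw}{\rho}+\frac{(n\Theta_T^n)^2}{M}.
\]
We integrate and sum over $i$. By \eqref{markov}, (R1), \eqref{par} and Lemma \ref{Y},
\begin{equation}\label{sum}
\hE[D_T^n]\le Cn\eta(\mu N^{-\nu}+\mu^{-1})+\sum_i\varepsilon_i+CN\sum_i\|\Xi_i\|_p .
\end{equation}
By (R2) and \eqref{par}, $\sum_i\varepsilon_i\le Cn\delta^{1/2+\kappa}\le Cn\eta N^{1/2}\delta^\kappa$. We estimate the parts of $N\sum_i\|\Xi_i\|_p$ in turn, noting that $NJ=Tn$.

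We have $\|\Theta_T^n+w\|_\alpha\le CN^{1/2}\eta$, and $((y-\rho)^+)^p\le y^\alpha\rho^{p-\alpha}$ for $y\ge0$. Therefore
\[
n\|(\Theta_T^n+w-\rho)^+\|_p\le Cn\rho N^{(1/2-b)\alpha/p}=Cn\eta N^{-\nu_0}.
\]
Since $e\le M$, the Cauchy--Schwarz inequality gives
\[
N\sum_i\Big\|\int_{t_i}^{t_{i+1}}e_rdr\Big\|_2\le N\sum_i(M\delta\varepsilon_i)^{1/2}\le N\Big(MT\sum_i\varepsilon_i\Big)^{1/2}\le Cn\eta\,\mu^{1/2}N^{5/4}\delta^{\kappa/2}.
\]
By H\"older's inequality, the terms $F^0+\ell|Y^n|$ contribute at most $Cn\delta^{1-1/\alpha}\le Cn\eta N^{1/2}\delta^{1/2-1/\alpha}$. By \eqref{barZ}, the term $\ell|\bar Z|$ contributes at most $Cn\delta^{1/2}M\delta=Cn\eta\,\mu N\delta^{1/2}$.

Inserting these bounds into \eqref{sum} and using \eqref{par}, we obtain
\[
\hE[D_T^n]\le Cn\eta\big(\mu N^{-\nu}+\mu^{-1}+\mu N^2\delta^{\kappa'}\big)\le Cn\eta N^{-\nu/2}\le Cn^{1-\gamma-\kappa'\nu/8}.
\]
Interpolation with $\|D_T^n\|_\alpha\le Cn^{1-\gamma}$ proves the lemma with $\theta=\frac{\kappa'\nu}{8}\cdot\frac{\alpha-2}{2(\alpha-1)}$.
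\end{proof}

From now on $\gamma_0=(1-\theta)/2$.

\begin{lemma}\label{ZA}
For $n\le m\le2n$,
\[
\|Z^n-Z^m\|_{H^2}+\|A^n-A^m\|_{S^2}+\sup_\Pi\,[A^n-A^m]_\Pi\le Cn^{-(\gamma-\gamma_0)} .
\]
\end{lemma}
\begin{proof}
It\^o's formula for $(Y^n)^2$, equation \eqref{pen} and Lemma \ref{Y} give
\[
\|Z^n\|_{H^2}^2\le C(1+\|R_T^n\|_2+\|D_T^n\|_2),\qquad \|R_T^n\|_2\le C(1+\|Z^n\|_{H^2}+\|D_T^n\|_2).
\]
Thus $\|R_T^n\|_2\le C(1+\|D_T^n\|_2)$. Denote the differences of the $n$-th and $m$-th solutions by $\hat Y,\hat Z,\hat A$. By Lemma \ref{mass}, the total variation of $\hat A$ satisfies $\|\mathrm{Var}(\hat A)\|_2\le Cn^{1-\gamma-\theta}$. Hence
\begin{equation}\label{prod}
\|\hat Y\|_{S^2}^2+\|\hat Y\|_{S^2}\|\mathrm{Var}(\hat A)\|_2\le Cn^{1-2\gamma-\theta}=Cn^{-2(\gamma-\gamma_0)} .
\end{equation}
It\^o's formula for $\hat Y^2$ yields, for every $P\in\cP$,
\[
\underline\sigma^2E_P\int_0^T|\hat Z|^2ds\le2\ell E_P\int_0^T|\hat Y|(|\hat Y|+|\hat Z|)ds+2E_P\Big[\sup_t|\hat Y_t|\,\mathrm{Var}(\hat A)\Big].
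\]
Together with \eqref{prod}, this bounds $\hat Z$.

Next, $\hat A=\hat Y_0-\hat Y+\hat N$, where $\hat N=\int\hat Z\,dB-\int(F(Y^n,Z^n)-F(Y^m,Z^m))ds$. Both $\|\hat N\|_{S^2}$ and $[\hat N]_\Pi$ are at most $C(\|\hat Y\|_{S^2}+\|\hat Z\|_{H^2})$. This bounds $\|\hat A\|_{S^2}$. Finally, the increments along $\Pi$ satisfy $(\Delta\hat A)^2=\Delta\hat A\,(\Delta\hat N-\Delta\hat Y)$, so that
\[
[\hat A]_\Pi^2\le[\hat A]_\Pi[\hat N]_\Pi+2\|\hat Y\|_{S^2}\|\mathrm{Var}(\hat A)\|_2 .
\]
The last bound now follows from \eqref{prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is Lemma \ref{uniq}. Let $\gamma>\gamma_0$. We sum the estimates of Lemma \ref{ZA} along $n,2n,4n,\dots$ and use Lemma \ref{Y}. It follows that $(Y^n,Z^n,A^n)$ converges to a triple $(Y,Z,A)$ at the stated rates, and that $\sup_\Pi[A-A^n]_\Pi\to0$. We now return to the original variables. Property (i) holds because $\Theta_T^n\to0$. If $\Pi$ has mesh $\delta$, then $[A^n]_\Pi^2\le\|w_\delta(A^n)\|_2\|\mathrm{Var}(A^n)\|_2$, which tends to $0$ with $\delta$ for fixed $n$. This proves (ii).

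For continuous paths $A$ and $X$, or for $X\equiv+\infty$, define
\[
\Psi_t(A,X)=\sup_{t\le r\le s\le T}\min\Big\{(A_s-A_r)^+,\ \min_{[r,s]}X^+\Big\}.
\]
This functional is Lipschitz for the supremum norm. It vanishes exactly when $A$ is nonincreasing on every subinterval of $[t,T]$ where $X>0$. We have $\Psi_0(-A^n,S-Y^n)=0$ q.s., and (iii) follows in the limit.

Let $\zeta\in L_G^1(\Omega_t)$. By Lemma \ref{opt}, $\hE[\zeta-\Psi_t(A^n,Y^n-L)]=\hE[\zeta]$. Letting $n\to\infty$ gives $\hE[\zeta-\Psi_t(A,Y-L)]=\hE[\zeta]$. A measure attaining the left-hand side has the properties required in (iv).
\end{proof}

We next check (R1) and (R2) for the usual payoffs.

\begin{proposition}\label{ex}
\begin{description}
\item[(a)] Let $X=X_0+\int b\,ds+\int\mathrm{tr}[l\,d\langle B\rangle]+\int\sigma\,dB$ be real valued, with $b,l,\sigma\in S_G^p$ for all $p$ and $\|\sigma_s-\sigma_t\|_2\le C|s-t|^\kappa$. Then $X\in\cR^{\gamma,\kappa}$ for all $\gamma<\frac12$.
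\item[(b)] For such $X$ there is $\kappa_1>0$ such that $\bar X_t=\max_{s\le t}X_s$ belongs to $\cR^{\gamma,\kappa_1}$ for all $\gamma<\frac12$.
\item[(c)] Let $X$ be a vector with components in $\cR^{\gamma,\kappa}$. Suppose that $\lambda\le1$, that $\kappa_2:=\lambda(\frac12+\kappa)-\frac12>0$, and that
\begin{equation}\label{holder}
|h(t,x)-h(t',x')|\le C(|t-t'|^{1/2}+|x-x'|)^\lambda .
\end{equation}
Then $h(\cdot,X)\in\cR^{\lambda\gamma,\kappa_2}$.
\end{description}
\end{proposition}
\begin{proof}
(a) Kolmogorov's criterion, applied uniformly in $P$, gives (R1). Also
\begin{equation}\label{euler}
\Big\|\sup_{t\le s\le t+\delta}|X_s-X_t-\sigma_t(B_s-B_t)|\Big\|_2\le C\delta^{1/2+\kappa}.
\end{equation}
This gives (R2) with $\zeta_i=(X_{t_i},\sigma_{t_i},B_{t_i})$, after cutting off the approximating polynomial outside a large ball.

(b) Only (R2) needs proof. Let $W$ be a real continuous martingale with $\underline\sigma^2\le d\langle W\rangle/ds\le\overline\sigma^2$, let $\bar W$ be its running maximum, and let $\delta\le u$ and $r>0$. We use a barrier from \cite{HWZ}:
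\[
\psi(s,x)=\tau^{-c_0}\exp\Big(-\frac{x^2}{2\overline\sigma^2\tau}\Big),\qquad \tau=u+r^2-s,\qquad c_0=\frac{\underline\sigma^2}{2\overline\sigma^2}.
\]
It satisfies $\psi_x(s,0)=0$ and $\psi_s+\frac a2\psi_{xx}\le0$ for $a\in[\underline\sigma^2,\overline\sigma^2]$. So $\psi(s,\bar W_s-W_s)$ is a supermartingale, and $P(\bar W_u-W_u\le r)\le C(r^2/u)^{c_0}$. Given the past up to time $u$, the mean of $\bar W_{u+\delta}-\bar W_u$ is at most $C\min\{\delta^{1/2},\delta/(\bar W_u-W_u)\}$. With $r=(\delta u)^{1/4}$ we get
\[
E[\bar W_{u+\delta}-\bar W_u]\le C\delta^{1/2}(\delta/u)^{c_0/2}.
\]
Now let $\delta$ be small, $u=\delta^{1-\kappa/2}$ and $t_i\ge u$. Condition on $\cF_{t_i-u}$ and apply \eqref{euler} on $[t_i-u,t_{i+1}]$. This gives
\[
\hE[\bar X_{t_{i+1}}-\bar X_{t_i}]\le C\delta^{1/2}(\delta/u)^{c_0/2}+Cu^{1/2+\kappa}\le C\delta^{1/2+c_0\kappa/4}.
\]
For $t_i<u$ the left-hand side is at most $C\delta^{1/2}$. So (R2) holds with $\kappa_1=c_0\kappa/4$ and with truncations of $\bar X_{t_i}$ as approximations.

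(c) Property (R1) is clear. For (R2), compose $h$ with the approximations of $X$, use H\"older's inequality, and approximate $h$ uniformly by Lipschitz functions.
\end{proof}

\begin{corollary}\label{lip}
Let $X$ be a vector of processes as in (a) and (b). For instance, $X$ may consist of the solution of a $G$-SDE with Lipschitz coefficients, its running maxima and its time integrals. There is $\lambda_0<1$ with the following property. If $h$ satisfies \eqref{holder} with $\lambda\in(\lambda_0,1]$, then the reflected $G$-BSDE with the single obstacle $S_t=h(t,X_t)$ has a unique solution for all $(\xi,f,g)$ satisfying (A1) and $\xi\le S_T$.
\end{corollary}
\begin{proof}
The components of $X$ belong to $\cR^{\gamma,\kappa}$ for one $\kappa$ and all $\gamma<\frac12$. For $\lambda$ near $1$ we get $S\in\cR^{\lambda\gamma,\kappa/2}$, and $\lambda\gamma$ can be made larger than the number $\gamma_0$ associated with $\kappa/2$. Apply Theorem \ref{main} with $I=0$.
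\end{proof}

The next lemma leads to a decomposition theorem and will also be used for the counterexamples.

\begin{lemma}\label{sub}
Let $S\in S_G^\beta$ be a $G$-submartingale, and let $\xi=S_T$, $f=g=0$, $L\equiv-\infty$. If $(Y,Z,A)$ satisfies (i) and (iii) with $Y\in S_G^1$ and $Z\in H_G^1$, then $Y=S$.
\end{lemma}
\begin{proof}
Fix $t$ and a partition $(s_j)$ of $[t,T]$ with mesh $\delta$. Put $\zeta=S_t-Y_t\ge0$. Then
\[
\hE\Big[\zeta+\sum_j\big(S_{s_{j+1}}-\hE_{s_j}[S_{s_{j+1}}]\big)\Big]=\hE[\zeta].
\]
Under a maximizing $P$ we have $E_P[\zeta]=\hE[\zeta]$ and $E_P[S_{s_{j+1}}|\cF_{s_j}]=\hE_{s_j}[S_{s_{j+1}}]\ge S_{s_j}$. Let $\tau$ be the first time after $t$ at which $Y=S$. By (iii), $Y_t\ge E_P[S_\tau|\cF_t]$. Rounding $\tau$ up to the partition and using optional sampling, we get $Y_t\ge S_t-E_P[w_\delta(S)|\cF_t]$. Hence $\hE[\zeta]\le\hE[w_\delta(S)]\to0$.
\end{proof}

\begin{corollary}
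Every $G$-submartingale $S\in\cR^{\gamma,\kappa}$ with $\gamma>\gamma_0$ has a unique decomposition $S=S_0+\int Z\,dB-A$ with $Z\in H_G^2$ and with $A\in S_G^2$ of zero energy.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} and Lemma \ref{sub}. Uniqueness holds because a stochastic integral of zero energy vanishes.
\end{proof}

\begin{remark}
Under the assumptions of \cite{LP}, our solution is the maximal solution constructed there, since both are limits of the same penalized equations.
\end{remark}

\begin{remark}
For $f=g=0$, conditions (iii) and (iv) describe a saddle point of the Dynkin game with payoff
\[
\mathcal J(\varsigma,\tau)=L_\varsigma1_{\{\varsigma\le\tau,\,\varsigma<T\}}+S_\tau1_{\{\tau<\varsigma\}}+\xi1_{\{\varsigma=\tau=T\}} .
\]
Let $\varsigma^*$ and $\tau^*$ be the first times at which $Y$ meets $L$ and $S$, capped at $T$, and let $P^*$ be given by (iv) with $t=0$. Up to $\tau^*$, $Y$ is a supermartingale under every $P$. Up to $\varsigma^*$, it is a $P^*$-submartingale. Hence $E_P[\mathcal J(\varsigma,\tau^*)]\le Y_0\le E_{P^*}[\mathcal J(\varsigma^*,\tau)]$ for all $P\in\cP$ and all stopping times $\varsigma,\tau\le T$. For one obstacle, compare \cite{NZ}.
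\end{remark}

\section{Sharpness of the assumptions}
In this section $f=g=0$, $L\equiv-\infty$ and $\xi=S_T$. We write $C^{\lambda/2,\lambda}$ for the parabolic H\"older space of bounded functions on $[0,T]\times\R^d$. If $\Gamma$ is a single point, every bounded continuous obstacle has a solution with monotone $A$, by \cite{KKPPQ}. Any amount of volatility uncertainty changes this.

\begin{theorem}\label{sharp}
Suppose that $\Gamma$ has more than one point. There is $m>1$, depending only on $\Gamma$, such that the following statements hold.
\begin{description}
\item[(a)] For every $\lambda\in(0,2)$ there is $h\in C^{\lambda/2,\lambda}$ such that the equation with $S_t=h(t,B_t)$ has no solution with $A$ of finite variation, either in the sense of Definition \ref{sol} or in that of \cite{LP}.
\item[(b)] For $0<\lambda<\frac{2(m-1)}{2m+1}$ there is $h\in C^{\lambda/2,\lambda}$ such that the equation with $S_t=h(t,B_t)$ has no solution.
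\item[(c)] There is a bounded $S\in S_G^\beta$ with $|S_t-S_s|\le C|t-s|^{1/2}$ q.s.\ for which the equation has no solution.
\end{description}
For $d=1$ and $\Gamma=[\underline\sigma^2,\overline\sigma^2]$ one can choose $m\to\infty$ as $\overline\sigma/\underline\sigma\to\infty$.
\end{theorem}

The obstacle in (c) satisfies (R1) with $\gamma=\frac12$ and (R2) with $\kappa=0$. So the condition $\kappa>0$ in Theorem \ref{main} cannot be dropped.

Choose a vector $\mathbf e$ such that $\{\mathbf e\cdot a\mathbf e:a\in\Gamma\}$ is a nondegenerate interval $[\underline a,\overline a]$. Put $W=\mathbf e\cdot B$ and $\underline G(y)=\frac12\min(\underline ay,\overline ay)$. Our obstacles depend only on $W$. For (a) and (b) we use arrays of truncated singular solutions, an idea taken from the elliptic example of Armstrong, Silvestre and Smart \cite{ASS}. The following lemma is an elementary form of the anomalous decay studied in \cite{KPV,AT}.

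\begin{lemma}\label{profile}
There are $m>1$ and a smooth even function $\varphi>0$, decaying exponentially together with its derivatives, such that
\begin{equation}\label{prof}
m\varphi+y\varphi'+2\underline G(\varphi'')\le0 .
\end{equation}
Any given $m>1$ is possible once $\overline a/\underline a$ is large enough.
\end{lemma}
\begin{proof}
Let $a=(\underline a+\overline a)/2$, $\varphi_0=e^{-y^2/(2a)}$ and $\mathcal L\varphi=\varphi+y\varphi'+2\underline G(\varphi'')$. Then $\mathcal L\varphi_0=-\frac12(\overline a-\underline a)|\varphi_0''|$, and $|\varphi_0''|\ge3\varphi_0/a$ for $|y|\ge2\sqrt a$. Take an even $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2\sqrt a,2\sqrt a]$, and put $\varphi=\varphi_0-\varepsilon\chi$. On that interval $\mathcal L\varphi\le-\varepsilon$. For small $\varepsilon$ we have $\varphi>0$, and $\mathcal L\varphi/\varphi$ is bounded above by a negative constant outside the interval as well. This gives \eqref{prof} for some $m>1$.

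Now let $m$ be given, and define $y_0\in(0,1)$ by $2y_0^2/(1-y_0^2)=m+1$. Choose a smooth even $\varphi>0$ equal to $1-y^2$ on $[-y_0,y_0]$, such that $-\varphi'/\varphi$ is nondecreasing on $[0,\infty)$ and eventually constant. Then $\varphi''\le C_1\varphi$ for some $C_1$. For $|y|\le y_0$ the left-hand side of \eqref{prof} is at most $m-2\overline a$. For $|y|\ge y_0$ it is at most $(C_1\underline a-1)\varphi$. So \eqref{prof} holds if $\overline a\ge m/2$ and $\underline a\le1/C_1$. After a dilation of $y$, only the ratio $\overline a/\underline a$ matters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $P\in\cP$ have a constant covariance under which $W$ is a Brownian motion with variance $\underline a$. We prove (a) and (b) together. Fix $\lambda'\in(\lambda,2)$, with $\lambda'<\frac{2(m-1)}{2m+1}$ in case (b).

\emph{Step 1: one bump.} For small $r>0$ define $R$ by $R^{2+m}=r^{\lambda'+m}$. Then $r/R=r^{(2-\lambda')/(2+m)}\to0$ as $r\to0$. By \eqref{prof}, the function
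\[
\Phi(\tau,x)=R^{2+m}\tau^{-m/2}\varphi(x/\sqrt\tau),\qquad\tau>0,
\]
satisfies $\Phi_\tau\ge\underline G(\Phi_{xx})$. Let $\chi_1$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Let $\chi_2\in C_c^\infty((-1,1)^2)$ take values in $[0,1]$ and equal $1$ on $[-\frac12,\frac12]^2$. Put
\[
v(\tau,x)=\chi_1(\tau/r^2)\,\chi_2(\tau/R^2,x/R)\,\Phi(\tau,x),
\]
extended by zero for $\tau\le0$. Where the derivatives of the second cutoff do not vanish, we have $\Phi\le CR^2$ and $|\Phi_x|\le CR$. Hence, with constants independent of $r$,
\begin{equation}\label{bump}
v_\tau-\underline G(v_{xx})\ge-C_0,\qquad |\partial_\tau^j\partial_x^kv|\le C_{jk}\,r^{\lambda'-2j-k}.
\end{equation}

\emph{Step 2: the obstacle.} For $k\ge1$ let $\mathcal I_k=[T-2^{1-k}T,\,T-2^{-k}T]$. On $\mathcal I_k$ we use the bump with parameters $r=r_k$ and $R=R_k$, to be chosen below. Place in $\mathcal I_k$ as many consecutive intervals of length $2R^2$ as possible, and call their right endpoints $s_i$. Set
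\[
v^k(t,x)=\sum_i\sum_{j\in\mathbb Z}v(s_i-t,x-2jR),\qquad h(t,x)=C_0t-\sum_kv^k(t,x).
\]
The bumps have disjoint supports. By \eqref{bump}, the norm of $v^k$ in $C^{\lambda/2,\lambda}$ is at most $Cr_k^{\lambda'-\lambda}$, which we require to be less than $2^{-k}$. Then $h\in C^{\lambda/2,\lambda}$. For each $T'<T$, $h$ is smooth with bounded derivatives on $[0,T']\times\R$, and $h_t-\underline G(-h_{xx})\ge0$ there. By It\^o's formula and continuity, $S_t=h(t,W_t)$ is a $G$-submartingale.

Suppose that a solution exists. If it is a solution in the sense of \cite{LP}, then $\int(S-Y)dA$ is nondecreasing, so (iii) holds in that case too. Lemma \ref{sub} gives $Y=S$. Since $A$ has zero quadratic variation under $P$, It\^o's formula identifies, for $t<T$,
\begin{equation}\label{ident}
Z_t=h_x(t,W_t)\,\mathbf e,\qquad A_t=-\int_0^t\big(h_t+\tfrac12\underline ah_{xx}\big)(s,W_s)ds .
\end{equation}

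\emph{Step 3: divergence.} The function $m\varphi+y\varphi'+\underline a\varphi''$ has integral $(m-1)\int\varphi>0$, so it is not identically zero. Neither is $\varphi'$. Hence, for small $r$, each bump contains a rectangle, the image of a fixed rectangle in $(1,2)\times\R$ under $(\tau,x)\mapsto(r^2\tau,rx)$, on which
\[
|h_t+\tfrac12\underline ah_{xx}|\ge c_1r^{\lambda'-2}\ \text{ in case (a)},\qquad h_x^2\ge c_1r^{2\lambda'-2}\ \text{ in case (b)}.
\]
Here and below $c_1,c_2,c_3>0$ do not depend on $r$.

Consider one of the time intervals of length $2R^2$. At least $R^2$ time units pass before its rectangles begin. Given the past before the interval, the law of $W$ modulo $2R$ at that moment has a density bounded below by a multiple of $1/R$. By Brownian scaling, $W$ then stays in one of the rectangles for its whole duration with conditional probability at least $c_2r/R$. The number of such successes in $\mathcal I_k$ therefore dominates a binomial variable with mean of order $|\mathcal I_k|\,r/R^3$. This mean tends to infinity as $r\to0$, because $3(\lambda'+m)>2+m$. So, with probability tending to $1$, the time spent in the rectangles is at least $c_3|\mathcal I_k|(r/R)^3$. Now
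\[
r^{\lambda'-2}(r/R)^3=r^{-\frac{(2-\lambda')(m-1)}{2+m}},\qquad r^{2\lambda'-2}(r/R)^3=r^{\frac{(2m+1)\lambda'-2(m-1)}{2+m}} .
\]
As $r\to0$, the first quantity tends to infinity, and so does the second in case (b). Choose $r_k$ so small that the corresponding integral over $\mathcal I_k$ exceeds $1$ with probability at least $1-2^{-k}$. By \eqref{ident} and the Borel--Cantelli lemma, $P$-a.s.\ $\mathrm{Var}(A)=\infty$ in case (a) and $\int_0^T|Z_t|^2dt=\infty$ in case (b). This proves (a) and (b). The last assertion of the theorem follows from Lemma \ref{profile}.

\emph{Step 4: proof of (c).} The Weierstrass function $\psi(t)=\sum_{k\ge0}2^{-k/2}\sin(2^{k+1}\pi t/T)$ is bounded and $\frac12$-H\"older. For $\delta=2^{-k-1}T$, orthogonality gives $\int_0^T|\psi(t+\delta)-\psi(t)|^2dt\ge4\delta$. Averaging over shifts of the grid of step $\delta$, we find partitions of $[0,T]$ with arbitrarily small mesh along which $\sum(\Delta\psi)^2\ge3$. Put
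\[
S_t=\psi\Big(\frac{\overline at-\langle W\rangle_t}{\overline a-\underline a}\Big).
\]
The argument of $\psi$ is Lipschitz in $t$, and it stays constant while $W$ has variance $\overline a$. So $S$ has the stated regularity and is a $G$-submartingale. By Lemma \ref{sub}, a solution would have $Y=S$. Under $P$ we have $S_t=\psi(t)$, hence $E_P[\Delta A]=-\Delta\psi$ and $[A]_\Pi^2\ge\sum(\Delta\psi)^2$. This contradicts (ii).
\end{proof}

\begin{remark}
Let $\lambda_*(G)$ be the infimum of the exponents $\lambda$ for which the equation of this section is solvable for all obstacles $h(t,B_t)$ with $h\in C^{\lambda/2,\lambda}$. It equals $0$ for linear $G$. For every nonlinear $G$, Corollary \ref{lip} and Theorem \ref{sharp} give
\[
0<\frac{2(m-1)}{2m+1}\le\lambda_*(G)<1 .
\]
In dimension one, $\lambda_*(G)\to1$ as $\overline\sigma/\underline\sigma\to\infty$. We have not determined the exact value of $\lambda_*(G)$. Nor do we treat degenerate $G$, or general path functionals that are only Lipschitz for the supremum norm.
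\end{remark}

\end{document}
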